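\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\height}{\mathrm{ht}}
\newcommand{\eps}{\varepsilon}
\newcommand{\units}[1]{(\Z/#1\Z)^{\times}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Power residues on expanding horocycles]{Power residues on expanding horocycles via Kloosterman sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37A44, 11L05, 11J71}

\begin{abstract}
We give a short proof of the theorem of Einsiedler, Luethi and Shah on the effective equidistribution of rational points with power residue numerators in the product of the torus and the modular surface. The proof uses Fourier series on the circle, Chebyshev's estimates and the bound for Kloosterman sums to prime moduli. It needs no $p$-adic extension, spectral theory or mixing. The error term is uniform in the multipliers, and its exponent does not depend on the degree.
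\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For coprime integers $j$ and $c\geq1$, write $\bar j$ for an inverse of $j$ modulo $c$. The estimates of Kloosterman \cite{Klo26} and Weil \cite{Wei48} say that for large $c$ the fractions $j/c$ and $\bar j/c$ behave like independent points of $\T=\R/\Z$. These two fractions are linked by the geometry of $X=\Gamma\backslash G$, where $G=\SL_2(\R)$ and $\Gamma=\SL_2(\Z)$. Put
\[
u_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
v_s=\begin{pmatrix}1&0\\s&1\end{pmatrix},\qquad
a_y=\begin{pmatrix}y&0\\0&y^{-1}\end{pmatrix}.
\]
Multiplying out gives
\begin{equation}\label{eq:reciprocity}
v_{\bar j/c}\,a_c\,u_{-j/c}=\begin{pmatrix}c&-j\\ \bar j&(1-j\bar j)/c\end{pmatrix}\in\Gamma,
\qquad\text{so}\qquad
\Gamma u_{j/c}=\Gamma v_{\bar j/c}\,a_c .
\end{equation}
Thus $j/c$ and $\bar j/c$ are the coordinates of a point at which two closed horocycles meet. This interpretation is due to Marklof, see the introduction of \cite{ELS21}.

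Starting from it, Einsiedler, Luethi and Shah studied rational points on the closed horocycle of length $n$, which we parametrize by
\[
x_n(t)=\Gamma u_t a_{\sqrt n}^{-1}\qquad(t\in\T).
\]
For $d,n\in\N$ and $a,b\in\Z$ let
\[
\Pcal^{\times d}(n;a,b)=\big\{\big(\tfrac{ak^d}{n},\,x_n(\tfrac{bk^d}{n})\big):(k,n)=1\big\}\subseteq\T\times X .
\]
Integrals over $\T$ and $X$ refer to the invariant probability measures. The purpose of this article is to give a simple proof of their main theorem.

\begin{thm}[{\cite[Theorem~1.1]{ELS21}}]\label{thm:main}
For each $d\in\N$ one can find $\kappa,\eta,C>0$ and an $L^2$-Sobolev norm $\Scal$ on $C_c^\infty(\T\times X)$ for which
\[
\bigg|\frac1{|\Pcal^{\times d}(n;a,b)|}\sum_{(t,x)\in\Pcal^{\times d}(n;a,b)}F(t,x)-\int_{\T\times X}F\bigg|\leq C|ab|^{\eta}n^{-\kappa}\Scal(F)
\]
whenever $n\in\N$, $a,b\in\Z$, $(n,ab)=1$ and $F\in C_c^\infty(\T\times X)$.
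\end{thm}

All we use about the $d$-th powers is that they form a large subgroup of $\units n$. We therefore prove the following statement, in which $\|F\|_{C^3}$ is the supremum of the derivatives of $F$ of order at most three.

\begin{thm}\label{thm:subgroup}
Let $H$ be a subgroup of $\units n$, let $(n,ab)=1$ and let $F\in C_c^\infty(\T\times X)$. For every $\eps>0$,
\[
\bigg|\frac1{|H|}\sum_{h\in H}F\big(\tfrac{ah}n,x_n(\tfrac{bh}n)\big)-\int_{\T\times X}F\bigg|
\ll_\eps\frac n{|H|}\,n^{-\frac1{80}+\eps}\,\|F\|_{C^3}.
\]
\end{thm}

It follows that Theorem~\ref{thm:main} holds for every $\kappa<\frac1{80}$, whatever the value of $d$, and without the factor $|ab|^\eta$. In particular \cite[Corollary~1.2]{ELS21}, which gives uniformity in $b$ for functions on $X$ alone, is a special case. We do not discuss the ineffective result on $\T^2\times X$ in \cite[Theorem~1.3]{ELS21}, which rests on measure rigidity.

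The original proof of Theorem~\ref{thm:main} takes place in an $S$-arithmetic extension of $\T\times X$, with $S$ growing with $n$. It uses Sobolev norms on these extensions, the uniform spectral gap and the equidistribution of horocycle pieces on congruence quotients, and decay of matrix coefficients at all places of $S$. For $d=1$, Jana \cite{Jan21} found a second proof, based on the spectral decomposition of $L^2(X)$ and the Kim--Sarnak bound. It gives the much better exponent $\frac12-\frac7{64}-\eps$; see also Burrin, Shapira and Yu \cite{BSY22}. Jana notes that his argument extends to the case $(d,\phi(n))=1$, in which every unit is a $d$-th power, and leaves the general case aside. Proper subgroups bring in Dirichlet characters, and with them the subconvexity problem for twisted $L$-functions. For prime $n$, Hecke orbits with these and far more general twists are treated by Fouvry, Kowalski and Michel \cite{FKM15}.

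The plan of our proof is borrowed from work on subconvexity. It is the amplification argument of Duke, Friedlander and Iwaniec \cite{DFI93} in the form given by Harcos \cite{Har03}, who handles the off-diagonal terms by Jutila's circle method \cite{Jut92} with moduli divisible by the amplifying integers. Amplification is also the mechanism behind \cite{Ven10} and behind the discrepancy operator of \cite{ELS21}. The use of large primes to reduce the circle method to orthogonality of characters is in the spirit of \cite{AHLS20}. Our contribution is the observation that this plan can be carried out directly for the restriction of an arbitrary $C^1$ function to the horocycle. Voronoi summation then becomes the identity \eqref{eq:reciprocity}, the Rankin--Selberg bound becomes Parseval's identity, and neither automorphic forms nor congruence quotients appear.

\subsection*{A sketch of the proof of Theorem~\ref{thm:subgroup}}
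Let $f$ be a function on $X$ such that $f_n=f\circ x_n$ has mean zero on $\T$, and ignore the torus factor. The average of $f_n(k/n)$ over $k\in H$ is unchanged when $k$ is multiplied by a small prime $p\in H$. Averaging over $p$ and applying Cauchy--Schwarz leads to the sums of
\[
B(t)=f_n(pt)\overline{f_n(qt)}
\]
over all points $t=k/n$, that is, to Fourier coefficients of $B$.

The coefficient $\widehat B(0)$ involves only frequencies of $f_n$ divisible by $p$ or $q$. It is small on average over $p\neq q$ because an integer has few prime factors. For the same reason, when $r\neq0$ the integral $\widehat B(r)$ is close to the average of $B(t)e^{-2\pi irt}$ over the reduced fractions $t=j/c$ with $c=pq\ell$, for a typical prime $\ell$ of size $n^{2/3}$. By \eqref{eq:reciprocity}, $B(j/c)$ is a slowly varying function of $\bar j/c$. Since $j/c$ and $\bar j/c$ are independent, this average is small. A character of the torus factor only changes which frequencies $r$ occur, and so it costs nothing.

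\subsection*{Structure of the article}
Section~\ref{sec:setup} fixes the norms and lists the facts that we quote. Section~\ref{sec:horocycles} recalls the classical equidistribution of closed horocycles, with an elementary proof. The main argument occupies the last two sections. We estimate the Fourier coefficients of $B$ in Section~\ref{sec:rational} and deduce both theorems in Section~\ref{sec:residues}.

\section{Sobolev norms and exponential sums}\label{sec:setup}

Throughout, $\eps>0$ is arbitrarily small and may change from line to line. Implied constants depend only on $\eps$ unless indicated otherwise. We write $e(t)=e^{2\pi it}$, $\phi$ for Euler's function, and $\omega(s)$ for the number of primes dividing an integer $s\neq0$.

\subsection{Norms}
As a basis of $\mathfrak{sl}_2(\R)$ we take the generators of $u_t$, $v_t$ and $a_{e^t}$. They act on functions on $G$ and on $X$ by differentiating right translations. On $\T\times X$ we add the derivative along $\T$. Let $\|F\|_{C^k}$ be the maximum of $\|ZF\|_\infty$ over the monomials $Z$ of degree at most $k$ in this basis. The $L^2$-Sobolev norms of \cite{ELS21} are given by
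\[
\Scal_D(F)^2=\sum_{\deg Z\leq D}\|(1+\height)^DZF\|_2^2,\qquad
\height(\Gamma g)=\sup_{0\neq W\in\mathfrak{sl}_2(\Z)}\|g^{-1}Wg\|^{-1}.
\]
They enter only through the standard embedding
\begin{equation}\label{eq:sobolev}
\|F\|_{C^3}\ll\Scal_6(F)\qquad\big(F\in C_c^\infty(\T\times X)\big).
\end{equation}
To see it, note that if $1\neq\gamma\in\Gamma$ and $g^{-1}\gamma g$ is close to $1$, then $\gamma$ has trace $2$, so that $\gamma-1\in\mathfrak{sl}_2(\Z)$. Hence a ball of radius $\rho\asymp(1+\height(x))^{-1}$ about $(t,x)$ is embedded, and on it the height varies by a bounded factor. The Sobolev inequality in dimension four bounds the value of a function at the centre by $O(\rho^{-2})$ times the $L^2$-norms on the ball of its derivatives of order at most three. Applying this to $ZF$ with $\deg Z\leq3$ gives \eqref{eq:sobolev}.

\subsection{Primes and Kloosterman sums}
We use the divisor bound $2^{\omega(s)}\ll|s|^\eps$, and Chebyshev's estimate that $[y,2y]$ contains $\gg y/\log y$ primes for $y\geq2$. Define the normalized Kloosterman sum
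\[
K_c(r,s)=\frac1{\phi(c)}\sum_{j\in\units c}e\Big(\frac{rj+s\bar j}c\Big).
\]
If $\ell$ is a prime dividing $c$ exactly once and $\ell\nmid r$, then for all $s\in\Z$
\begin{equation}\label{eq:weil}
|K_c(r,0)|\leq\frac1{\ell-1},\qquad |K_c(r,s)|\leq\frac{2\sqrt\ell}{\ell-1}.
\end{equation}
For $c=\ell$ the first bound is a geometric sum and the second is Weil's theorem \cite{Wei48}. For $c=N\ell$ the Chinese Remainder Theorem gives $K_c(r,s)=K_\ell(\bar Nr,\bar Ns)K_N(\bar\ell r,\bar\ell s)$, and $|K_N|\leq1$.

\subsection{Fourier series}
For a function $B$ on $\T$ let $\widehat B(s)=\int_\T B(t)e(-st)\,dt$.

\begin{lem}\label{lem:fourier}
Let $B\in C^1(\T)$ satisfy $|B|\leq1$ and $|B'|\leq M$, where $M\geq1$. Then for $0\leq\alpha\leq\frac14$,
\[
\sum_{s\in\Z}(1+|s|)^\alpha|\widehat B(s)|^2\ll M^\alpha,\qquad
\sum_{s\in\Z}(1+|s|)^\alpha|\widehat B(s)|\ll M^{\frac12+\alpha}.
\]
\end{lem}

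\begin{proof}
Put $w(s)=1+|s|/M$, so that $1+|s|\leq Mw(s)$. Parseval's identity for $B$ and $B'$ gives $\sum_s w(s)^2|\widehat B(s)|^2\ll1$, which implies the first bound. The second follows by Cauchy--Schwarz, since $\sum_s w(s)^{2\alpha-2}\ll M$.
\end{proof}

\section{Effective equidistribution of closed horocycles}\label{sec:horocycles}

From now on $f$ denotes a function in $C^1(X)$ with $\|f\|_{C^1}\leq1$, not necessarily of compact support, and $f_n(t)=f(x_n(t))$. This section contains nothing new. It records a form of Sarnak's theorem \cite{Sar81}, which we use once, to identify the main term. We include the usual unfolding argument to make clear that no spectral theory is required, and a reader who knows the result can skip it.

\begin{prop}\label{prop:horocycle}
We have $\int_\T f_n=\int_Xf+O(n^{-1/2+\eps})$.
\end{prop}

\begin{proof}
Let $\tau(g)\in\R^2$ be the top row of $g\in G$. Fix an even function $\chi\in C_c^\infty(\R^2)$ with $\chi\geq0$ and $\chi=1$ on $[-1,1]^2$, and set
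\[
E(g)=\sum_{w\in\Z^2\text{ primitive}}\chi(wg),\qquad
\psi(g)=\frac{\chi(\tau(g))}{E(g)}\,f(\Gamma g).
\]
Minkowski's theorem gives $E\geq1$. Only $O(1)$ of the vectors $wg$ lie in the support of $\chi$, because any two that are not proportional span a parallelogram of area at least one. Hence $\|\psi\|_{C^1}\ll1$. Moreover $\frac{d}{ds}\psi(v_sg)\ll1$, since $v_sg=g\exp(sZ)$ for a matrix $Z$ whose entries are quadratic in $\tau(g)$, and $\psi(v_sg)=0$ unless $\tau(g)\ll1$.

Let $\Gamma_V=\{v_s:s\in\Z\}$ and define $\psi_0(\tau(g))=\int_0^1\psi(v_sg)\,ds$. As $\tau$ identifies $\Gamma_V\backslash\Gamma$ with the set of primitive vectors,
\[
f(\Gamma g)=\sum_{\gamma\in\Gamma_V\backslash\Gamma}\psi(\gamma g),
\qquad\text{and hence}\qquad
\int_Xf=c_0\int_{\R^2}\psi_0
\]
for an absolute constant $c_0>0$. The function $\psi_0$ is even and bounded, has bounded support, and satisfies $|\nabla\psi_0(w)|\ll|w|^{-1}$. Therefore $\Psi(z)=\int_\R\psi_0(z,\xi)\,d\xi$ has total variation $O(1)$ on $(0,\infty)$.

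We may assume that $n$ is large. If $\tau(\gamma)=(c,-j)$, then $\gamma u_ta_{\sqrt n}^{-1}$ has top row $(c/\sqrt n,(ct-j)\sqrt n)$, so only cosets with $0<|c|\ll\sqrt n$ contribute to $f_n$. We pair $\gamma$ with $-\gamma$, take the representatives in \eqref{eq:reciprocity}, and group the integers $j$ by their class modulo $c$. This gives
\[
\int_\T f_n=2\sum_{1\leq c\ll\sqrt n}\ \int_\R\ \sum_{j\in\units c}\psi\big(v_{\bar j/c}\,a_cu_ta_{\sqrt n}^{-1}\big)\,dt .
\]
For $\theta\in C^1(\T)$, M\"obius inversion and comparison of Riemann sums with the integral yield
\[
\sum_{j\in\units c}\theta(\bar j/c)=\phi(c)\int_\T\theta+O\big(2^{\omega(c)}\|\theta'\|_\infty\big).
\]
Apply this to the inner sum and substitute $\xi=ct\sqrt n$, which is bounded on the support of the integrand. We obtain
\[
\int_\T f_n=\frac2{\sqrt n}\sum_{c\geq1}\frac{\phi(c)}c\,\Psi\Big(\frac c{\sqrt n}\Big)+O(n^{-\frac12+\eps})
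=\frac6{\pi^2}\int_{\R^2}\psi_0+O(n^{-\frac12+\eps}),
\]
where the second step is partial summation with the elementary estimate $\sum_{c\leq y}\phi(c)/c=6y/\pi^2+O(\log(2+y))$. The case $f=1$ shows that $c_0=6/\pi^2$.
\end{proof}

\section{Correlations along rational points}\label{sec:rational}

In this section we study, for $p,q\in\N$, the functions
\[
B_{p,q}(t)=f_n(pt)\overline{f_n(qt)}\qquad(t\in\T).
\]
Since $u_ta_{\sqrt n}^{-1}=a_{\sqrt n}^{-1}u_{nt}$, we have
\begin{equation}\label{eq:derivative}
|f_n'|\leq n,\qquad |B_{p,q}'|\leq(p+q)n .
\end{equation}
The following bound for the nonzero Fourier coefficients is the main step.

\begin{prop}\label{prop:nonzero}
If $p,q\leq R\leq n$ and $0<|r|\leq n^2$, then
\[
\widehat B_{p,q}(r)\ll R^{3/2}n^{-1/6+\eps}.
\]
\end{prop}

\begin{proof}
Write $B=B_{p,q}$. We may assume that $n$ is large. Let $\mathcal L$ be the set of primes in $[n^{2/3},2n^{2/3}]$ that do not divide $pqr$. As $0<|pqr|\leq n^4$, at most six primes of the interval are excluded, so $|\mathcal L|\gg n^{2/3}/\log n$.

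Fix $\ell\in\mathcal L$ and put $c=pq\ell$. For $j\in\units c$, the fractions $pj/c=j/(q\ell)$ and $qj/c=j/(p\ell)$ are reduced, and the inverse $\bar j$ modulo $c$ is also an inverse modulo $q\ell$ and modulo $p\ell$. Applying \eqref{eq:reciprocity} to both fractions gives
\begin{equation}\label{eq:flip}
B(j/c)=B^*(\bar j/c),\qquad\text{where}\quad
B^*(t)=f\big(\Gamma v_{pt}\,a_{q\ell/\sqrt n}\big)\,\overline{f\big(\Gamma v_{qt}\,a_{p\ell/\sqrt n}\big)}.
\end{equation}
Since $v_sa_y=a_yv_{y^2s}$, the function $B^*\in C^1(\T)$ satisfies $|(B^*)'|\leq2R^3\ell^2/n$.

Expand both sides of \eqref{eq:flip} in Fourier series, multiply by $e(-rj/c)$ and average over $j$. The result is
\[
\sum_{s\in\Z}\widehat B(s)K_c(s-r,0)=\sum_{s\in\Z}\widehat{B^*}(s)K_c(-r,s).
\]
The term $s=r$ on the left is $\widehat B(r)$. For the other terms on the left with $\ell\mid s-r$ we use $|K_c|\leq1$. For all remaining terms on both sides we use \eqref{eq:weil}. Thus
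\[
|\widehat B(r)|\leq\sum_{\substack{s\neq r\\ \ell\mid s-r}}|\widehat B(s)|
+\frac1{\ell-1}\sum_s|\widehat B(s)|+\frac{2\sqrt\ell}{\ell-1}\sum_s|\widehat{B^*}(s)| .
\]
By Lemma~\ref{lem:fourier} and \eqref{eq:derivative}, the last two terms are
\[
\ll\frac{(Rn)^{1/2}}{\ell}+\Big(\frac{R^3\ell}n\Big)^{1/2}\ll R^{3/2}n^{-1/6}.
\]
Now average over $\ell\in\mathcal L$. Since $\omega(s-r)\ll n^\eps(1+|s|)^\eps$, Lemma~\ref{lem:fourier} shows that the first term contributes at most
\[
\frac1{|\mathcal L|}\sum_{s\neq r}\omega(s-r)|\widehat B(s)|\ll n^{-2/3+\eps}(Rn)^{1/2}=R^{1/2}n^{-1/6+\eps}.\qedhere
\]
\end{proof}

For the rest of the article we fix $R=n^{1/40}$.

\begin{cor}\label{cor:rational}
For $p,q\leq R$ and every $m\in\Z$,
\[
\bigg|\frac1n\sum_{k=0}^{n-1}e\big(\tfrac{mk}n\big)B_{p,q}\big(\tfrac kn\big)\bigg|\leq|\widehat B_{p,q}(0)|+O(R^{-1}).
\]
\end{cor}

\begin{proof}
The average on the left equals the sum of $\widehat B_{p,q}(r)$ over $r\equiv-m\pmod n$. There are $O(R^4)$ such $r$ with $0<|r|\leq R^4n$. By Proposition~\ref{prop:nonzero} they contribute
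\[
\ll R^{11/2}n^{-1/6+\eps}=n^{-7/240+\eps}\ll R^{-1}.
\]
By Cauchy--Schwarz, Parseval's identity and \eqref{eq:derivative}, those with $|r|>R^4n$ contribute
\[
\ll\|B_{p,q}'\|_2\bigg(\sum_{\substack{r\equiv-m\ (\mathrm{mod}\ n)\\|r|>R^4n}}\frac1{r^2}\bigg)^{1/2}\ll Rn\cdot\frac1{R^2n}=R^{-1}.\qedhere
\]
\end{proof}

The zeroth coefficient is needed only on average over $p$ and $q$. This is what allows us to do without mixing.

\begin{lem}\label{lem:zero}
Suppose that $\widehat{f_n}(0)=0$. Then every finite set $\PP$ of primes satisfies
\[
\sum_{p,q\in\PP}|\widehat B_{p,q}(0)|\ll|\PP|\,n^\eps .
\]
\end{lem}

\begin{proof}
The terms with $p=q$ contribute at most $|\PP|$. For distinct primes $p$ and $q$,
\[
|\widehat B_{p,q}(0)|=\bigg|\sum_{s\neq0}\widehat{f_n}(qs)\overline{\widehat{f_n}(ps)}\bigg|
\leq\frac12\sum_{s\neq0}\Big(|\widehat{f_n}(ps)|^2+|\widehat{f_n}(qs)|^2\Big).
\]
These terms therefore contribute at most $|\PP|\sum_{s\neq0}\omega(s)|\widehat{f_n}(s)|^2$, which is $\ll|\PP|n^\eps$ by Lemma~\ref{lem:fourier} and \eqref{eq:derivative}.
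\end{proof}

\section{Effective equidistribution of cosets and power residues}\label{sec:residues}

We now pass from all residues modulo $n$ to a coset of a subgroup $H\leq\units n$, and then prove the two theorems.

\begin{prop}\label{prop:coset}
For every $b$ coprime to $n$ and every $m\in\Z$,
\[
\frac1{|H|}\sum_{k\in bH}e\big(\tfrac{mk}n\big)\Big(f_n\big(\tfrac kn\big)-\int_\T f_n\Big)\ll\frac n{|H|}\,n^{-\frac1{80}+\eps}.
\]
\end{prop}

\begin{proof}
We may assume that $n$ is large and, after replacing $f$ by $\frac12(f-\int_\T f_n)$, that $\widehat{f_n}(0)=0$. Denote the left-hand side by $A$.

Since $\omega(n)\leq\log_2n$, there are $\gg R/\log n$ primes $p\leq R$ not dividing $n$. The index of $H$ is at most $n/|H|$. Hence some coset $zH$ contains a set $\PP$ of such primes with
\[
|\PP|\gg\frac{|H|}n\cdot\frac R{\log n}.
\]
Multiplication by any $p\in\PP$ maps $z^{-1}bH$ bijectively onto $bH$, so
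\[
A=\frac1{|H|}\sum_{k\in z^{-1}bH}\ \frac1{|\PP|}\sum_{p\in\PP}e\big(\tfrac{mpk}n\big)f_n\big(\tfrac{pk}n\big).
\]
Apply Cauchy--Schwarz in $k$, extend the sum to all $k$ modulo $n$ by positivity, and expand the square. This gives
\[
|A|^2\leq\frac n{|H|}\cdot\frac1{|\PP|^2}\sum_{p,q\in\PP}\ \frac1n\sum_{k=0}^{n-1}e\big(\tfrac{m(p-q)k}n\big)B_{p,q}\big(\tfrac kn\big).
\]
By Corollary~\ref{cor:rational} and Lemma~\ref{lem:zero},
\[
|A|^2\ll\frac n{|H|}\Big(\frac{n^\eps}{|\PP|}+\frac1R\Big)\ll\Big(\frac n{|H|}\Big)^2n^{-\frac1{40}+\eps}.\qedhere
\]
\end{proof}

For the torus factor we use the familiar bound for Gauss sums over a subgroup.

\begin{lem}\label{lem:torus}
Let $\sigma(r)=\sum_{h\in H}e(rh/n)$. Then $|\sigma(r)|^2\leq(r,n)\,n$ for all $r\in\Z$.
\end{lem}

\begin{proof}
We have $\sigma(rh)=\sigma(r)$ for $h\in H$, and the map $h\mapsto rh\bmod n$ is at most $(r,n)$-to-one. By orthogonality of characters,
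\[
|H|\,|\sigma(r)|^2\leq(r,n)\sum_{s=0}^{n-1}|\sigma(s)|^2=(r,n)\,n\,|H|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subgroup}]
Assume that $\|F\|_{C^3}\leq1$ and write
\[
F(t,x)=\sum_{m\in\Z}e(mt)F_m(x),\qquad I_m=\int_\T F_m(x_n(t))\,dt .
\]
Two integrations by parts in the torus variable give $|I_m|\leq\|F_m\|_{C^1}\ll(1+m^2)^{-1}$. For $k=bh$ we have $e(mah/n)=e(ma\bar bk/n)$, where $\bar b$ is the inverse of $b$ modulo $n$. Apply Proposition~\ref{prop:coset} with frequency $ma\bar b$ to $F_m/\|F_m\|_{C^1}$, for each nonzero $F_m$, and sum over $m$. We get
\[
\frac1{|H|}\sum_{h\in H}F\big(\tfrac{ah}n,x_n(\tfrac{bh}n)\big)
=I_0+\sum_{m\neq0}I_m\frac{\sigma(ma)}{|H|}+O\Big(\frac n{|H|}\,n^{-\frac1{80}+\eps}\Big).
\]
Since $(ma,n)\leq|m|$ for $m\neq0$, Lemma~\ref{lem:torus} bounds the sum over $m\neq0$ by $O(\sqrt n/|H|)$. Finally, $I_0=\int_{\T\times X}F+O(n^{-1/2+\eps})$ by Proposition~\ref{prop:horocycle}.
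\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be the group of $d$-th powers in $\units n$. The map $h\mapsto(\frac{ah}n,x_n(\frac{bh}n))$ is a bijection from $H$ onto $\Pcal^{\times d}(n;a,b)$, as its first coordinate is injective. The group $\units n$ is a product of at most $\omega(n)+1$ cyclic groups, so $H$ has index at most $d^{\omega(n)+1}$. Together with $n/\phi(n)\leq2^{\omega(n)}$ and the divisor bound, this gives
\[
\frac n{|H|}\leq d\,(2d)^{\omega(n)}\ll_{d,\eps}n^\eps .
\]
By Theorem~\ref{thm:subgroup} and \eqref{eq:sobolev}, the left-hand side in Theorem~\ref{thm:main} is therefore $\ll_{d,\kappa}n^{-\kappa}\Scal_6(F)$ for every $\kappa<\frac1{80}$, uniformly in $a$ and $b$.
\end{proof}

\begin{remark}
Weil's theorem affects only the exponent. Kloosterman's elementary bound $K_\ell(r,s)\ll\ell^{-1/4}$ for primes $\ell\nmid r$ \cite{Klo26}, used with $\ell\asymp n^{4/7}$, gives Proposition~\ref{prop:nonzero} with $\frac1{14}$ in place of $\frac16$. With $R=n^{1/100}$ the rest of the proof is unchanged and yields Theorem~\ref{thm:subgroup} with $\frac1{200}$ in place of $\frac1{80}$.
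\end{remark}

\end{document}
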